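\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{mainagain}{Theorem~\ref{thm:main}}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{I.I.D. Prophet Inequalities via Extreme Value Theory:\\ A Short Proof for Minimization and Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{I.I.D. Prophet Inequality}, an algorithm sees $n$ independent draws from a known distribution one at a time, keeps one of them, and is compared with a prophet who keeps the best. Livanos and Mehta (2024), following Kennedy and Kertz (1991), expressed the limit of the optimal competitive ratio, for both rewards and costs, through the function $\Lambda(\gamma)=(1-\gamma)^{-\gamma}/\Gamma(1-\gamma)$ of the \emph{extreme value index} $\gamma$.

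We give a short proof of this theorem. If $q_n$ is the relative change in the algorithm's value caused by one more draw, a one-line identity shows that the increments of $1/q_n$ tend to $1/\gamma$. We then use the algorithm's own value to normalize the prophet's choice, so that neither side has to be estimated separately. The only result we import from extreme value theory is Gnedenko's description of the tails. The proof treats rewards and costs together, allows atoms, and includes the boundary case of index $\gamma=1$ with finite mean.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{prophet inequality} measures what is lost by having to choose online. Independent non-negative values $X_1,\dots,X_n$ are revealed in turn, and an algorithm that knows their distributions must accept or reject each one on the spot, keeping only one. Krengel, Sucheston and Garling \cite{KS77} showed that it can secure half of $\E[\max_i X_i]$. For identically distributed values, the best worst-case ratio is about $0.745$ \cite{HK82,CFHOV21}. If the values are costs, so that the algorithm must accept one and is compared with $\E[\min_i X_i]$, then no constant works for all distributions \cite{LM24a}.

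The two problems look much more alike when the distribution is fixed and $n$ grows. The limit of the optimal ratio is called the \emph{Asymptotic Competitive Ratio (ACR)}. Kennedy and Kertz \cite{KK91} found it for rewards, and Livanos and Mehta \cite{LM24b} showed that one formula describes it for both rewards and costs. These derivations estimate the algorithm and the prophet separately and then divide the estimates. This suggests a question:
\begin{center}
\emph{Can the ratio be computed directly, by one elementary argument for rewards and costs?}
\end{center}
We show that it can. We first recall the assumption on the distribution, and then state the theorem and outline the proof.

\subsection{Extreme Value Theory}\label{sec:evt}

\begin{definition}[Domain of Attraction]
A real random variable $Y$ has \emph{extreme value index} $\gamma$ if, for some $a_n>0$ and $b_n\in\R$,
\[
\Pr[Y\le a_nz+b_n]^n\longrightarrow \exp\bigl(-(1+\gamma z)^{-1/\gamma}\bigr)\qquad\text{whenever }1+\gamma z>0.
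\]
For $\gamma=0$ the limit is read as $\exp(-e^{-z})$. Let $X$ have distribution function $F$. In the maximization problem, $F\in D_\gamma$ means that $X$ has index $\gamma$. In the minimization problem, it means that $-X$ has index $\gamma$.
\end{definition}

We use the following classical translation of this definition into a condition on the tail. It is due to Gnedenko \cite{Gne43}; see \cite[Theorem 1.2.1]{HF06}.

\begin{theorem}[Gnedenko]\label{thm:gnedenko}
Let $T(t)=\Pr[Y>t]$ and $t^*=\sup\{t:T(t)>0\}$. Then $Y$ has index $\gamma$ if and only if the corresponding condition below holds.
\begin{enumerate}
\item For $\gamma>0$: $t^*=\infty$, and $T(ty)/T(t)\to y^{-1/\gamma}$ as $t\to\infty$, for all $y>0$.
\item For $\gamma<0$: $t^*<\infty$, and $T(t^*-ty)/T(t^*-t)\to y^{-1/\gamma}$ as $t\downarrow0$, for all $y>0$.
\item For $\gamma=0$: for some positive function $f$, $T(t+zf(t))/T(t)\to e^{-z}$ as $t\uparrow t^*$, for all $z\in\R$.
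\end{enumerate}
\end{theorem}

\begin{example}\label{ex:power}
For $\gamma<0$, the distribution $F(x)=x^{-1/\gamma}$ on $[0,1]$ is in $D_\gamma$ for minimization, by the second condition.
\end{example}

\subsection{Our Contributions and Techniques}\label{sec:results}

Write $\lambda_M$ and $\lambda_m$ for the ACR of the optimal threshold policy in the maximization and minimization problems. For $\gamma<1$, let
\[
\Lambda(\gamma)=\frac{(1-\gamma)^{-\gamma}}{\Gamma(1-\gamma)}=\frac{(1-\gamma)^{1-\gamma}}{\Gamma(2-\gamma)},
\]
and set $\Lambda(1)=1$ by continuity. Our contribution is a short proof of the main theorem of \cite{LM24b}.

\begin{theorem}\label{thm:main}
Let $X\ge0$ have finite mean and distribution function $F\in D_\gamma$.
\begin{itemize}
\item In the maximization problem, $\gamma\le1$ and $\lambda_M=\min\{\Lambda(\gamma),1\}$.
\item In the minimization problem, if the support of $X$ starts at $0$, then $\gamma\le0$ and $\lambda_m=\max\{\Lambda(\gamma),1\}$.
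\end{itemize}
\end{theorem}

\paragraph{The Hypotheses.}
The theorem covers every case in which the ratio is defined. For rewards with infinite mean, which includes all $\gamma>1$, the algorithm and the prophet both have infinite value, and \cite{LM24b} counts the ratio as $1$ by convention. That paper also puts $\gamma=1$ in this class. However, the tail $\Pr[X>x]=e/(x\log^2x)$ for $x\ge e$ has index $1$ and finite mean, so this case needs a proof, which we give.

For costs, a support starting at $0$ is a standing assumption of \cite{LM24b}; otherwise the ACR is $1$ by Lemma~\ref{lem:bellman}. A finite mean is implicit there and is necessary, since without it every policy has infinite expected cost. For example, $F(x)=x/(1+x)$ has index $-1$ and infinite mean, while the prophet pays only $1/(n-1)$.

\paragraph{Techniques.}
Let $V_n$ be the algorithm's value with $n$ draws, and let $q_n=V_{n+1}/V_n-1$. In the main cases, the proof has three steps.
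\begin{enumerate}
\item[(i)] The gain from one more draw is a convex function of the current value. After rescaling it converges to $y^{1-1/\gamma}$, so its slopes near $y=1$ converge to $1-1/\gamma$ (Lemma~\ref{lem:slopes}).
\item[(ii)] For one such slope $s_n$, we have the exact identity
\[
\frac1{q_{n+1}}-\frac1{q_n}=\frac{1-s_n}{1+s_nq_n}.
\]
Averaging gives $nq_n\to\gamma$. It follows that the expected number of draws better than $V_n$ tends to $1-\gamma$ (Lemma~\ref{lem:growth}).
\item[(iii)] Hence the prophet's choice, divided by $V_n$, converges in law to $((1-\gamma)/W)^\gamma$, where $W$ is a standard exponential variable. This limit has mean $1/\Lambda(\gamma)$. The means converge by a union bound for rewards, and by splitting the sample in two for costs.
\end{enumerate}

\paragraph{Comparison with Earlier Proofs.}
The proof in \cite{LM24b} uses hazard rates, Karamata's theorem, moment convergence for extremes, an expansion of the ratio of consecutive prophet values, and prior bounds on the competitive ratio. It identifies the constant from terms of order $1/n$, which calls for errors of size $o(1/n)$. In step~(ii) the relevant term has order $1$, so errors of size $o(1)$ are harmless.

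The most economical earlier route that we know is that of \cite{KK91}. One finds the limit of $n(1-F(V_n))$ for each of the three extreme value types. One then inverts the tail to obtain the growth of $V_n$, and obtains the growth of the prophet's value from the moment convergence theorem (\cite{Pic68}; see \cite[Section 2.1]{Res87}). Here the first stage rests on one identity that is valid for every $\gamma$, and the other two are replaced by step~(iii). We need no quantile function, no inversion and no moment convergence theorem. Nor do we invoke Karamata's theorem, Potter's bounds or the uniform convergence theorem for regularly varying functions.

\subsection{Related Work}\label{sec:related}

The closest work is that of Livanos and Mehta \cite{LM24b} and of Kennedy and Kertz \cite{KK91}. For $\gamma<1$, the limit $n(1-F(V_n))\to1-\gamma$ is due to Kennedy and Kertz. Assaf, Goldstein and Samuel-Cahn \cite[Section 1]{AGS04} recorded its translation to minimization, along with the prophet's asymptotics; their formulas already imply $\lambda_m=\Lambda(\gamma)$ for $\gamma<0$. Our description of \cite{KK91} relies on its abstract and on these later accounts, so we do not exclude an overlap between its arguments and our step~(ii).

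The individual devices in our proof are classical. Passing to reciprocals is a standard way to analyze slowly converging iterations \cite[Chapter 8]{dB58}, and the recursion for the uniform distribution was analyzed by Moser \cite{Mos56}. Step~(i) combines l'H\^opital's rule with the argument behind the monotone density theorem \cite[Section 1.7]{BGT87}, and so reproves the instance of Karamata's theorem that we need. The union bound in step~(iii) is familiar from Samuel-Cahn's proof of the prophet inequality \cite{SC84}.

Poisson approximation offers another approach to such stopping problems \cite{FR11}. For a fixed distribution and large $n$, single-threshold policies are studied in \cite{CPV21,CLPV25}, and Kong and Murthy \cite{KM26} determine the ACR for selecting $k$ rewards. Kim, Grebennikova and Perchet \cite{KGP26} rederive the formula for rewards under smoothness assumptions, as a benchmark for learning. Recent variants of the cost problem allow several choices \cite{ABF26} or assume bounded costs \cite{LW26}.

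\paragraph{Organization.}
Section~\ref{sec:prelim} sets up a common notation for the two problems and proves two standard facts. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}, and Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Models.}
Let $X_1,X_2,\dots$ be independent copies of a non-constant random variable $X\ge0$ with finite mean. Put $\sigma=1$ for maximization and $\sigma=-1$ for minimization, and say that $u$ \emph{beats} $x$ if $\sigma u>\sigma x$. Let $B_n$ be the best of $X_1,\dots,X_n$, and let $\mu_n=\E[B_n]$ be the prophet's value. Let $V_n$ be the optimal expected value of an algorithm that must accept one of the $n$ draws. The ACR is $\lim_n V_n/\mu_n$.

We write $\omega$ for the favorable end of the support of $X$: its supremum for maximization and its infimum for minimization. Clearly,
\begin{equation}\label{eq:order}
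\sigma V_n\le\sigma\mu_n\le\sigma\omega .
\end{equation}

\paragraph{The Gain Function.}
Define
\[
P(x)=\Pr[X\text{ beats }x],\qquad g(x)=\E\bigl[(\sigma(X-x))^+\bigr]=\sigma\int_x^\omega P(u)\,du .
\]
The function $g$ is convex, and $-\sigma P(x)$ is one of its one-sided derivatives at $x$. Neither $P$ nor $g$ increases as $x$ moves toward $\omega$.

\begin{lemma}\label{lem:bellman}
We have $V_{n+1}=V_n+\sigma g(V_n)$, and a threshold policy is optimal. Moreover, $V_n>0$ and $V_n\to\omega$. In particular, the ACR is $1$ if $0<\omega<\infty$.
\end{lemma}
\begin{proof}
With $n+1$ draws, the algorithm chooses between the first draw and the continuation value $V_n$. It is optimal to accept exactly when the draw beats $V_n$. So $V_{n+1}$ is the mean of the better of $X$ and $V_n$. This gives the recursion and, starting from $V_1=\E[X]>0$, positivity.

The sequence $V_n$ is monotone. If its limit $v$ is finite, then $g(v)=0$, so $X$ almost surely does not beat $v$. With \eqref{eq:order}, this gives $v=\omega$. If $v=\infty$, then $\sigma=1$ and $\omega=\infty$ by \eqref{eq:order}. The last claim also follows from \eqref{eq:order}.
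\end{proof}

\paragraph{Regularly Varying Tails.}
It remains to treat $\omega=\infty$ for maximization and $\omega=0$ for minimization. In both cases, $P$ and $g$ are positive on $(0,\infty)$, and Theorem~\ref{thm:gnedenko} takes the following form.

\begin{lemma}\label{lem:tail}
Let $F\in D_\gamma$ and $\omega\in\{0,\infty\}$. Then $\sigma\gamma\ge0$. As $x\to\omega$ within $(0,\infty)$, we have $P(x)\to0$ and
\begin{equation}\label{eq:tail}
\frac{P(xy)}{P(x)}\longrightarrow
\begin{cases}
y^{-1/\gamma}&\text{if $\gamma\ne0$ and $y>0$},\\
0&\text{if $\gamma=0$ and $y=1+\sigma\eps$ with $0<\eps<1$}.
\end{cases}
\end{equation}
\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm:gnedenko} to $Y=\sigma X$, for which $T(\sigma x)=P(x)$ and $t^*=\sigma\omega$. Its first two items give $\sigma\gamma\ge0$ and the case $\gamma\neq0$.

For $\gamma=0$, there is a positive function $f$ with $P(x+wf(x))/P(x)\to e^{-\sigma w}$ for all $w\in\R$. Fix $K>0$ and take $w=-K$. The limit is finite and positive. But if $x-Kf(x)<0$, the ratio is $0$ for minimization, and is $1/P(x)$, which tends to infinity, for maximization. So $Kf(x)\le x$ near $\omega$, that is, $f(x)=o(x)$. Hence, for every $K>0$ and all $x$ near $\omega$,
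\[
P(x+\sigma\eps x)\le P(x+\sigma Kf(x))=(e^{-K}+o(1))P(x),
\]
which proves \eqref{eq:tail}. Finally, $P(x)$ cannot have a positive limit, since the ratio in \eqref{eq:tail} would then tend to $1$ for every $y$.
\end{proof}

\section{A Unified Proof}\label{sec:proof}

We now prove the main theorem.

\begin{mainagain}
Let $X\ge0$ have finite mean and distribution function $F\in D_\gamma$.
\begin{itemize}
\item In the maximization problem, $\gamma\le1$ and $\lambda_M=\min\{\Lambda(\gamma),1\}$.
\item In the minimization problem, if the support of $X$ starts at $0$, then $\gamma\le0$ and $\lambda_m=\max\{\Lambda(\gamma),1\}$.
\end{itemize}
\end{mainagain}

It reduces to a statement that does not distinguish between the two problems.

\begin{theorem}\label{thm:core}
If $F\in D_\gamma$ and $\omega\in\{0,\infty\}$, then $\gamma\le1$ and $V_n/\mu_n\to\Lambda(\gamma)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
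For minimization, $\gamma\le0$ by Lemma~\ref{lem:tail}. The ACR is $\Lambda(\gamma)$ by Theorem~\ref{thm:core}, and it is at least $1$ by \eqref{eq:order}. Applied to Example~\ref{ex:power}, this shows that $\Lambda(\gamma)\ge1$ for all $\gamma<0$. Also $\Lambda(0)=1$.

For maximization with $\omega=\infty$, Theorem~\ref{thm:core} gives $\gamma\le1$ and an ACR of $\Lambda(\gamma)$, which is at most $1$ by \eqref{eq:order}. If $\omega<\infty$, then $\gamma\le0$ by Theorem~\ref{thm:gnedenko}, and the ACR is $1=\min\{\Lambda(\gamma),1\}$ by Lemma~\ref{lem:bellman}.
\end{proof}

From now on we assume the hypotheses of Theorem~\ref{thm:core}. Define
\[
q_n=\frac{V_{n+1}}{V_n}-1=\frac{\sigma g(V_n)}{V_n},\qquad
\varphi_n(y)=\frac{g(yV_n)}{g(V_n)},\qquad
s_n=\frac{\varphi_n(1+q_n)-1}{q_n}.
\]
Thus $\varphi_n$ is convex, $\varphi_n(1)=1$, and $s_n$ is the slope of its chord from $1$ to $1+q_n$. We have $q_n\to0$. Indeed, $g(V_n)\le\E[X]$ and $V_n\to\infty$ for maximization, while $g(V_n)/V_n\le P(V_n)\to0$ for minimization.

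\begin{lemma}\label{lem:slopes}
If $\gamma\ne0$, then $\varphi_n(y)\to y^{1-1/\gamma}$ for all $y>0$, and both $s_n$ and $-P(V_n)/q_n$ tend to $1-1/\gamma$. If $\gamma=0$, then $\sigma s_n\to-\infty$.
\end{lemma}
\begin{proof}
Since $\omega\in\{0,\infty\}$, a change of variables gives
\[
\varphi_n(y)=y\cdot\frac{\int_{V_n}^\omega P(uy)\,du}{\int_{V_n}^\omega P(u)\,du}.
\]
The fraction is a weighted average of $P(uy)/P(u)$ over the values $u$ between $V_n$ and $\omega$. So it has the limit given in \eqref{eq:tail}.

Let $\gamma\ne0$ and fix $\eps\in(0,1)$. The number $-P(V_n)/q_n$ is a one-sided derivative of $\varphi_n$ at $1$. By convexity, once $|q_n|<\eps$, both this number and $s_n$ lie between
\[
\frac{1-\varphi_n(1-\eps)}{\eps}\qquad\text{and}\qquad\frac{\varphi_n(1+\eps)-1}{\eps}.
\]
Let $n\to\infty$ and then $\eps\to0$. Both bounds tend to the derivative of $y^{1-1/\gamma}$ at $1$, which is $1-1/\gamma$.

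If $\gamma=0$, convexity gives $\sigma s_n\le(\varphi_n(1+\sigma\eps)-1)/\eps$ for large $n$. This bound tends to $-1/\eps$, and $\eps$ is arbitrary.
\end{proof}

The next lemma contains all that we need to know about the algorithm.

\begin{lemma}\label{lem:growth}
We have $nq_n\to\gamma$. If $\gamma\ne0$, then also $nP(V_n)\to1-\gamma$.
\end{lemma}
\begin{proof}
By definition, $V_{n+1}/V_n=1+q_n$ and $g(V_{n+1})/g(V_n)=1+s_nq_n$. Hence $q_{n+1}/q_n=(1+s_nq_n)/(1+q_n)$, which rearranges to
\begin{equation}\label{eq:key}
\frac1{q_{n+1}}-\frac1{q_n}=\frac{1-s_n}{1+s_nq_n}.
\end{equation}
If $\gamma\ne0$, the right-hand side tends to $1/\gamma$ by Lemma~\ref{lem:slopes}. If $\gamma=0$, it tends to $\sigma\cdot\infty$, since its denominator $g(V_{n+1})/g(V_n)$ lies in $(0,1]$. Summing \eqref{eq:key} and dividing by $n$ shows that $1/(nq_n)$ has the same limit. So $nq_n\to\gamma$. For $\gamma\ne0$, Lemma~\ref{lem:slopes} now gives
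\[
nP(V_n)=nq_n\cdot\frac{P(V_n)}{q_n}\longrightarrow\gamma\Bigl(\frac1\gamma-1\Bigr)=1-\gamma.\qedhere
\]
\end{proof}

It remains to measure the prophet in units of $V_n$.

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Since $P\ge0$, Lemma~\ref{lem:growth} implies $\gamma\le1$. Let $Z_n=B_n/V_n$. We must show that $\E[Z_n]\to1/\Lambda(\gamma)$. The best draw beats $yV_n$ by at most the sum of the amounts by which the individual draws beat it. Hence, for every $y>0$,
\begin{equation}\label{eq:union}
\E\bigl[(\sigma(Z_n-y))^+\bigr]\le\frac{n\,g(yV_n)}{V_n}=n|q_n|\,\varphi_n(y).
\end{equation}

With \eqref{eq:order}, this settles the two cases where the limit is $1$. If $\gamma=0$, take $y=1$ to get $0\le\sigma(\E[Z_n]-1)\le n|q_n|\to0$. If $\gamma=1$, then $\sigma=1$ and $1\le\E[Z_n]\le y+nq_n\varphi_n(y)\to y+1$, where $y>0$ is arbitrarily small.

Now let $\gamma\notin\{0,1\}$, so that $\sigma$ is the sign of $\gamma$. By Lemma~\ref{lem:growth} and \eqref{eq:tail}, for every $y>0$,
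\[
\Pr[\sigma Z_n\le\sigma y]=\bigl(1-P(yV_n)\bigr)^n\longrightarrow\exp\bigl(-(1-\gamma)y^{-1/\gamma}\bigr).
\]
Thus $Z_n$ converges in law to $Z=((1-\gamma)/W)^\gamma$, where $W$ is a standard exponential variable, and
\[
\E[Z]=(1-\gamma)^\gamma\int_0^\infty w^{-\gamma}e^{-w}\,dw=(1-\gamma)^\gamma\,\Gamma(1-\gamma)=\frac1{\Lambda(\gamma)}.
\]
We have $Z_n=\min\{Z_n,y\}+(Z_n-y)^+$, and $\E[\min\{Z_n,y\}]\to\E[\min\{Z,y\}]$ for each $y>0$. So it suffices to check that
\begin{equation}\label{eq:ui}
\lim_{y\to\infty}\ \limsup_{n\to\infty}\ \E[(Z_n-y)^+]=0 .
\end{equation}

For maximization, \eqref{eq:union} bounds the inner limit by $\gamma y^{1-1/\gamma}$. This tends to $0$, since $0<\gamma<1$.

For minimization, let $m=\lfloor n/2\rfloor$, and let $B'$ and $B''$ be the minima of two disjoint blocks of $m$ draws. They are independent and $B_n^2\le B'B''$. By \eqref{eq:order},
\[
\E[Z_n^2]\le\frac{\mu_m^2}{V_n^2}\le\frac{V_m^2}{V_n^2}=\prod_{k=m}^{n-1}(1+q_k)^{-2}=O(1),
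\]
where the last step uses $q_k=O(1/k)$. Since $(Z_n-y)^+\le Z_n^2/y$, we obtain \eqref{eq:ui}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The proof shows why one formula serves both problems. In each, the relative increment of the optimal value obeys $q_{n+1}=q_n-(1/\gamma+o(1))q_n^2$ when $\gamma\ne0$ and $\omega\in\{0,\infty\}$. This forces about $1-\gamma$ of the $n$ draws, on average, to beat $V_n$, which in turn determines the law of the prophet's choice in units of $V_n$. We have considered only the optimal policy for a single selection. It would be interesting to know whether the same normalization shortens the multi-unit analysis of \cite{KM26}, or gives its counterpart for costs.

\end{document}
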